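\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Dirac operator with random mass]{Localization and Lifshitz tails at the Dirac point for a non-negative random mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Dirac operator with a non-negative random mass of Anderson type that takes arbitrarily small values. Its spectrum is the whole real line. We prove exponential and strong dynamical localization in an interval around zero energy, for every strength of the disorder. We also show that the number of states per unit area in $[-E,E]$ is $\exp(-(\Lambda+o(1))E^{-2}\log(1/E))$, where $\Lambda$ is a universal constant given by a variational problem.
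\end{abstract}

\maketitle

\section{Introduction}

Electrons of low energy in graphene are modelled by the two-dimensional Dirac operator, and a perturbation that distinguishes the two sublattices enters as a mass. A constant mass opens a gap at zero energy, the Dirac point. A random mass that comes arbitrarily close to zero leaves no gap. One then asks how many states there are near the Dirac point, and whether they are localized.

For random Schr\"odinger operators both questions have classical answers at the bottom of the spectrum. The density of states has a Lifshitz tail, whose precise form goes back to Donsker and Varadhan~\cite{dv} (see also~\cite{sz}), and localization follows by multiscale analysis~\cite{fs,vdk,gk}. These arguments use that the energy is near an edge of the spectrum and that the eigenvalues increase with the potential. Neither is true here. The Dirac point is an interior point of the spectrum, and the mass acts on the two spin components with opposite signs.

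The random mass problem has been studied by numerical and field-theoretic methods, see for example~\cite{vjz,bar}, and a heuristic discussion of Lifshitz tails is given in~\cite{ob}. The closest rigorous work is that of Barbaroux, Cornean and Zalczer~\cite{bcz}. They prove localization near the band edges of a Dirac operator that has a gap, under a non-negative random perturbation. The one-dimensional operator is treated in~\cite{za}. To our knowledge, neither localization nor the asymptotics of the density of states has been established at the Dirac point of the gapless planar operator. We prove both, for non-negative masses of Anderson type with a regular distribution.

Our substitute for monotonicity is that pairing the two spin components produces a positive quantity. This is a familiar way to exclude zero-modes; see~\cite[Section~2.4]{pe} for a version in which the components are coupled at finitely many solenoids. We draw two quantitative consequences from it. The square of the operator increases when a constant is added to the mass, and the squares of the spin components are holomorphic up to an error that is small in $L^1$.

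In Section~\ref{sec:det} we work with a fixed mass. We define $\Lambda$ as the least area that can support a state of energy one. We then show that the mass must be small on a set of almost this area, however irregular the mass is.

In Section~\ref{sec:ran} the mass is random. We obtain the asymptotics of the density of states (Theorem~\ref{thm:dos}) and localization (Theorem~\ref{thm:loc}). The paper ends with a discussion of the constant $\Lambda$ and of the hypotheses.

\section{The Dirac operator with a non-negative mass}\label{sec:det}

We write $z=x_1+ix_2$ for $x\in\R^2$. In this paper a \emph{mass} is a bounded measurable function $m\ge0$. The operator
\[
H_m=D+m\sigma_3=\begin{pmatrix}m&-2i\partial\\-2i\db&-m\end{pmatrix},\qquad D=-i\sigma\cdot\nabla,
\]
is self-adjoint on $H^1(\R^2;\mathbb{C}^2)$. We also use it on square tori of side at least one. For a Lipschitz function $\chi$ we have $[H_m,\chi]=-i\sigma\cdot\nabla\chi$, a matrix of norm $|\nabla\chi|$. The area of a set $A$ is $|A|$, supports are closed, and $\|\cdot\|$ is the $L^2$ norm or the operator norm.

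\subsection{Positivity}

\begin{lemma}\label{lem:pos}
Let $\psi=(\psi_1,\psi_2)\in H^1$ and $t\in\R$, and put $U_1=\psi_1^2$, $U_2=\overline{\psi_2}^{\,2}$. Then, in the plane or on a torus,
\begin{gather}
\int m|\psi|^2\le\|\psi\|\,\|H_m\psi\|,\label{eq:pos}\\
\|H_{m+t}\psi\|^2=\|H_m\psi\|^2+2t\int m|\psi|^2+t^2\|\psi\|^2,\label{eq:shift}\\
\int\bigl(|\db U_1|+|\db U_2|\bigr)\le2\|\psi\|\,\|H_m\psi\|.\label{eq:sq}
\end{gather}
\end{lemma}

\begin{proof}
The operator $\sigma_3D$ is skew-symmetric, so $\operatorname{Re}\langle\sigma_3\psi,H_m\psi\rangle=\int m|\psi|^2$. This gives \eqref{eq:pos} and \eqref{eq:shift}. With $f=H_m\psi$ we have
\[
|\db U_1|+|\db U_2|=|\psi_1||f_2+m\psi_2|+|\psi_2||f_1-m\psi_1|\le|\psi||f|+m|\psi|^2.
\]
Integrating and using \eqref{eq:pos} we get \eqref{eq:sq}.
\end{proof}

Tile the plane by a grid of squares of side $r$. We call a grid square $Q$ \emph{$\delta$-dense} if $m\ge1/r$ on a subset of $Q$ of area at least $\delta r^2$.

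\begin{lemma}\label{lem:dense}
Let $A$ be any union of $\delta$-dense grid squares. For all $\psi\in H^1(\R^2;\mathbb{C}^2)$,
\[
\int_A|\psi|^2\le C_\delta\,r\,\|\psi\|\,\|H_m\psi\|,
\]
where $C_\delta\ge1$ depends only on $\delta$.
\end{lemma}

\begin{proof}
We match moments as in Vitushkin's localization scheme~\cite{vi}. By scaling we may take $r=1$. Let $Q$ be a dense square, centred at $0$, and let $S=Q\cap\{m\ge1\}$.

If $|\alpha|^2+|\beta|^2=1$ and $\varepsilon<1/2$, the set $\{z\in Q:|\alpha+\beta z|<\varepsilon\}$ has area at most $4\pi\varepsilon^2$. Hence the Gram matrix of $1$ and $z$ in $L^2(S)$ is bounded below by a positive constant depending only on $\delta$.

Let $U\in W^{1,1}(\R^2)$, and choose $w$ vanishing off $Q$ with $|w|\le1$ and $wU=|U|$ on $Q$. By the bound on the Gram matrix there is a function $b=(\alpha+\beta\bar z)\one_S$ with
\[
|b|\le C,\qquad\int b=\int w,\qquad\int bz=\int wz .
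\]
The Cauchy transform $v=(\pi z)^{-1}*(w-b)$ then satisfies $|v|\le C(1+|z|)^{-3}$. Since $\int(w-b)U=-\int v\,\db U$, we obtain
\[
\int_Q|U|\le C\int_S|U|+C\int(1+|z|)^{-3}|\db U| .
\]
Apply this to $U_1$ and $U_2$, recall that $|U_1|+|U_2|=|\psi|^2$, and sum over the squares of $A$. The translates of $(1+|z|)^{-3}$ have a bounded sum, so the claim follows from \eqref{eq:pos} and \eqref{eq:sq}.
\end{proof}

We shall also need a local bound on the number of states.

\begin{lemma}\label{lem:trace}
Let $0\le m\le M$ and let $P$ be a spectral projection of $H_m$ for a subset of $[-2,2]$, in the plane or on a torus. Then $\|fP\|_{\HS}\le C\|f\|$ for every function $f\in L^2$, where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
The kernel of $(D+i)^{-1}$ in the plane is $O(|x|^{-1}e^{-|x|/2})$. Thus it and its periodizations are uniformly bounded in $L^{4/3}$. For $\psi$ in the range of $P$ write
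\[
\psi=(D+i)^{-1}(H_m\psi+i\psi-m\sigma_3\psi).
\]
Young's inequality gives $\|\psi\|_{L^4}\le C\|\psi\|$. The same bound applies to $H_m\psi$, which also lies in the range of $P$. A second application gives $\|\psi\|_{L^\infty}\le C\|\psi\|$. Hence $\sum_n|\varphi_n(x)|^2\le2C^2$ almost everywhere for an orthonormal basis $(\varphi_n)$ of the range.
\end{proof}

\subsection{The area needed by a state of low energy}

\begin{defn}
Let $\Lambda$ be the infimum of $|\supp\psi|$ over all non-zero compactly supported $\psi\in H^1(\R^2;\mathbb{C}^2)$ such that $\|H_m\psi\|\le\|\psi\|$ for some mass $m$.
\end{defn}

By scaling, every non-zero compactly supported $\psi\in H^1$ and every $E>0$ satisfy
\begin{equation}\label{eq:scale}
\|H_m\psi\|\le E\|\psi\|\quad\Longrightarrow\quad|\supp\psi|\ge\Lambda E^{-2}.
\end{equation}

\begin{prop}\label{prop:Lambda}
Let $k_0\approx1.435$ be the first positive root of the Bessel equation $J_0(k)=J_1(k)$. Then $\pi/16\le\Lambda\le\pi k_0^2$.
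\end{prop}

\begin{proof}
Let $\psi$ be as in the definition, with $|\supp\psi|=\pi R^2$. The integral of $(\pi|z-\zeta|)^{-1}$ over $z\in\supp\psi$ is at most $2R$. Since $U_k=(\pi z)^{-1}*\db U_k$, estimate \eqref{eq:sq} gives $\|\psi\|^2\le4R\|\psi\|^2$. This is the lower bound.

For the upper bound we approximate the infinite mass ground state of a disc~\cite{bm}. In polar coordinates, $\psi=(a(r),ib(r)e^{i\phi})$ satisfies
\[
H_m\psi=\bigl(ma+b'+b/r,\ -ie^{i\phi}(a'+mb)\bigr).
\]
Let $R>k_0$ and $\lambda=k_0/R$. For $r\le R$ take $m=0$, $a=J_0(\lambda r)$ and $b=J_1(\lambda r)$, so that $H_m\psi=\lambda\psi$ there. For $r>R$ take $m=T$ and
\[
a=b=J_0(k_0)e^{-T(r-R)}\bigl(1-(r-R)/\eta\bigr)_+ .
\]
For fixed $\eta>0$ the norm of $H_m\psi$ over $r>R$ tends to zero as $T\to\infty$. As $\lambda<1$, we get $\Lambda\le\pi(R+\eta)^2$.
\end{proof}

A random mass does not force states to have compact support of minimal size. We therefore need a version of \eqref{eq:scale} in which only the region of small mass is counted.

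\begin{thm}\label{thm:area}
For every $\theta\in(0,1)$ there is a constant $K$ with the following property. If $m$ is a mass, $E>0$, and $\psi\in H^1$ is non-zero and compactly supported with $\|H_m\psi\|\le E\|\psi\|$, then
\[
\bigl|\{x\in\supp\psi:\ m(x)<KE\}\bigr|\ge(1-\theta)\Lambda E^{-2}.
\]
\end{thm}

The proof enlarges the region of small mass, in the spirit of Sznitman's method~\cite{sz}. The next lemma replaces the comparison principle that is available for Schr\"odinger operators.

\begin{lemma}\label{lem:transfer}
Suppose that $\|H_mw\|\ge\lambda\|w\|$ for all $w\in H^1$, where $\lambda>0$. If $\varphi\in H^1$ and $H_m\varphi=f+\sqrt m\,h$ with $f,h\in L^2$, then
\[
\|\varphi\|\le\lambda^{-1}\|f\|+\lambda^{-1/2}\|h\|.
\]
\end{lemma}

\begin{proof}
Put $w=H_m^{-1}\varphi$. Then $\|w\|\le\lambda^{-1}\|\varphi\|$, and \eqref{eq:pos} gives $\|\sqrt m\,w\|\le\lambda^{-1/2}\|\varphi\|$. Insert these bounds in $\|\varphi\|^2=\langle w,f\rangle+\langle\sqrt m\,w,h\rangle$.
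\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
We may assume that $E=1$ and $\|\psi\|=1$. Put
\[
\delta=\theta/8,\qquad\lambda_*=(1-\theta/2)^{-1/2},\qquad\lambda_1=(1+\lambda_*)/2>1 .
\]
Choose positive integers $n$, $p$, $N$, in this order, so large that
\begin{gather}
2\sqrt{C_\delta/n}+\sqrt{C_\delta2^{-p}}<1-\lambda_1^{-1},\label{eq:c1}\\
(1+2n2^{-p})^2\,\frac{1-\theta}{1-\delta}+\frac{(1+2n)^2}{N}\le1-\frac\theta2 .\label{eq:c2}
\end{gather}
Let $K=2^{p(N+1)}$. Changing $m$ off $\supp\psi$ does not change $H_m\psi$, so we set $m=K$ there. Let $F=\{m<K\}$, and suppose that $|F|<(1-\theta)\Lambda$.

\emph{Step 1: choice of a scale.} Call a dyadic square $Q$ light if $|Q\cap F|>(1-\delta)|Q|$. The maximal light squares are disjoint, and their total area is at most $|F|/(1-\delta)\le\Lambda$. Hence for some $i\in\{1,\dots,N\}$, with $r=2^{-p(i+1)}$, those with side in $[r,2^pr)$ have total area at most $\Lambda/N$.

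Let $B$ be the union of the maximal light squares of side at least $r$. It is a finite union. A dyadic square of side $r$ outside $B$ is not light, and $K\ge1/r$, so it is $\delta$-dense. By Lemma~\ref{lem:dense},
\begin{equation}\label{eq:out}
\int_{\R^2\setminus B}|\psi|^2\le C_\delta r<1 .
\end{equation}
In particular $B$ is not empty. Let $d(x)$ be the distance from $x$ to $B$ in the maximum norm, and let $\Omega=\{d\le nr\}$. Passing from $B$ to $\Omega$ multiplies the area of a square of side at least $2^pr$ by at most $(1+2n2^{-p})^2$, and that of each of the other squares by at most $(1+2n)^2$. So \eqref{eq:c2} gives
\[
|\Omega|\le(1-\theta/2)\Lambda=\Lambda\lambda_*^{-2}.
\]

\emph{Step 2: a comparison operator.} For $T>0$ define a mass $m_T$ by
\[
m_T=m\ \text{ on }B,\qquad m_T=m+\frac1{nr}\ \text{ on }\Omega\setminus B,\qquad m_T=T\ \text{ off }\Omega .
\]
We claim that for some $T$ we have $\|H_{m_T}w\|\ge\lambda_1\|w\|$ for all $w\in H^1$. If not, there are unit vectors $w_T$ with $\|H_{m_T}w_T\|<\lambda_1$. By \eqref{eq:pos},
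\[
\int_{\R^2\setminus\Omega}|w_T|^2\le\lambda_1/T .
\]
Fix $\eta>0$ and let $\zeta=(1-\dist(\cdot,\Omega)/\eta)_+$. As $T\to\infty$ we have $\|\zeta w_T\|\to1$ and $\limsup\|H_{m_T}(\zeta w_T)\|\le\lambda_1$. By \eqref{eq:scale}, $|\supp\zeta|\ge\Lambda\lambda_1^{-2}$. Letting $\eta\to0$ gives $|\Omega|\ge\Lambda\lambda_1^{-2}$, contrary to Step~1. This proves the claim, and we fix such a $T$.

\emph{Step 3: cutting off $\psi$.} Let $\chi=(1-d/(nr))_+$. Then
\[
H_{m_T}(\chi\psi)=\chi H_m\psi+g,\qquad|g|\le\frac2{nr}\,|\psi|\,\one_{\Omega\setminus B}.
\]
Since $m_T\ge1/(nr)$ on $\Omega\setminus B$, estimate \eqref{eq:out} shows that $g=\sqrt{m_T}\,h$ with $\|h\|^2\le4C_\delta/n$. It also shows that $\|\chi\psi\|\ge1-\sqrt{C_\delta r}$. Lemma~\ref{lem:transfer} now gives
\[
1-\sqrt{C_\delta r}\le\lambda_1^{-1}+2\sqrt{C_\delta/n},
\]
which contradicts \eqref{eq:c1}.
\end{proof}

\section{The Dirac operator with a random mass}\label{sec:ran}

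From now on $H=H_{m_\omega}$, where
\[
m_\omega(x)=\sum_{j\in\Z^2}\omega_j\,u(x-j).
\]
We make the following assumptions.
\begin{itemize}
\item[(A)] The function $u\ge0$ is measurable, vanishes off $[-1,1]^2$, and satisfies $\sum_ju(\cdot-j)=1$.
\item[(B)] The $\omega_j$ are independent and have a common density $\varrho$. It has bounded variation on $\R$, vanishes off some interval $[0,M]$, and satisfies $\varrho(0+)>0$.
\end{itemize}
The standard example is a mass that is constant on each unit cell, with values uniformly distributed in $[0,M]$. The number $M>0$ is arbitrary. Note that $\int u=1$ and $0\le m_\omega\le M$.

In this section distances are taken in the maximum norm, and $\chi_y$ is the indicator function of the unit cell centred at $y\in\Z^2$. Constants may depend on $\varrho$ and $M$.

Almost surely, for each $\varepsilon>0$ there are arbitrarily large squares on which $m_\omega\le\varepsilon$. Weyl sequences for $D$ placed in these squares show that $\spec H=\R$ almost surely.

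\subsection{The density of states}

Let $P_E$ be the spectral projection of $H$ for $[-E,E]$. The expected number of states per unit area in this interval is
\[
N(E)=\EE\,\|\chi_0P_E\|_{\HS}^2 .
\]

\begin{thm}\label{thm:dos}
Under assumptions {\rm(A)} and {\rm(B)},
\[
\lim_{E\downarrow0}\frac{E^2\log N(E)}{\log(1/E)}=-\Lambda .
\]
\end{thm}

\begin{proof}
Fix $\theta\in(0,1)$ and let $E$ be small.

\emph{Upper bound.} Let $K$ be given by Theorem~\ref{thm:area}. Let $Z$ be a square of side $A/E$, where $A$ will be chosen depending only on $\theta$. Let $J$ be the set of sites $j$ with $\dist(j,Z)\le1$ and $\omega_j<2KE/\theta$, and let $\mathcal B$ be the event
\[
\#J\ge\nu:=\frac{(1-\theta)^2\Lambda}{(1+\theta)^2E^2}.
\]
Summing over the possible sets $J$ we get
\begin{equation}\label{eq:B}
\PP(\mathcal B)\le2^{(A/E+3)^2}\bigl(2\|\varrho\|_\infty KE/\theta\bigr)^\nu .
\end{equation}
If $x\in Z$ and $m_\omega(x)<2KE$, then $\sum_{j\in J}u(x-j)\ge1-\theta$. Integrating, we find
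\[
(1-\theta)\,|Z\cap\{m_\omega<2KE\}|\le\#J .
\]
Theorem~\ref{thm:area}, applied at the energy $(1+\theta)E$, therefore shows that off $\mathcal B$
\begin{equation}\label{eq:locgap}
\|H\varphi\|\ge(1+\theta)E\|\varphi\|\qquad\text{for all $\varphi\in H^1$ supported in $Z$.}
\end{equation}

Choose a real smooth function $\chi$ with $\int\chi^2=1$ and $\int|\nabla\chi|^2\le CE^2/A^2$, such that its translates by vectors in $[0,1]^2$ are supported in $Z$. Apply \eqref{eq:locgap} to $\chi\varphi_n$, where $(\varphi_n)$ is an orthonormal basis of the range of $P_E$. Off $\mathcal B$ this gives
\[
(1+\theta)E\|\chi P_E\|_{\HS}\le\|H\chi P_E\|_{\HS}\le E\|\chi P_E\|_{\HS}+\bigl\||\nabla\chi|P_E\bigr\|_{\HS}.
\]
On $\mathcal B$ we use Lemma~\ref{lem:trace}. In both cases
\[
\|\chi P_E\|_{\HS}^2\le(\theta E)^{-2}\bigl\||\nabla\chi|P_E\bigr\|_{\HS}^2+C\one_{\mathcal B}.
\]
The same holds for the translates of $\chi$. By stationarity, the average of $\EE\|fP_E\|_{\HS}^2$ over the translates of $f$ by $[0,1]^2$ is $N(E)\int|f|^2$. Hence
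\[
N(E)\le C(\theta A)^{-2}N(E)+C\,\PP(\mathcal B).
\]
We fix $A$ so that $C(\theta A)^{-2}\le1/2$. Then \eqref{eq:B} shows that the upper limit in the theorem is at most $-\Lambda(1-\theta)^2/(1+\theta)^2$.

\emph{Lower bound.} By the definition of $\Lambda$ and scaling, there are a mass $m_0$ and a compactly supported unit vector $\psi\in H^1$ with
\[
|\supp\psi|\le\frac{\Lambda+\theta}{(1-\theta)^2},\qquad\|H_{m_0}\psi\|\le1-\theta .
\]
After mollifying $m_0$ we may assume that it is uniformly continuous and that $\|H_{m_0}\psi\|\le1-2\theta/3$. Put $\psi_E(x)=E\psi(Ex)$. Let $\mathcal A$ be the event that
\[
0\le\omega_j-Em_0(Ej)\le\theta E/10\qquad\text{whenever }\dist(j,\supp\psi_E)\le1 .
\]
Since $\supp\psi$ is compact, at most $(|\supp\psi|+o(1))E^{-2}$ sites are involved. By (B) each condition has probability at least $c\theta E$. Therefore
\[
\log\PP(\mathcal A)\ge-(|\supp\psi|+o(1))E^{-2}\log(1/E).
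\]

On $\mathcal A$, assumption (A) gives $|m_\omega(x)-Em_0(Ex)|\le\theta E/6$ on $\supp\psi_E$ for small $E$. So $\|H\psi_E\|\le(1-\theta/2)E$, and the spectral theorem gives $\|P_E\psi_E\|^2\ge\theta/2$. Let $Z'$ be a union of $O(E^{-2})$ unit cells containing $\supp\psi_E$. Since $\|P_E\psi_E\|\le\|\one_{Z'}P_E\|_{\HS}$, we obtain
\[
|Z'|\,N(E)\ge\tfrac\theta2\,\PP(\mathcal A).
\]
The lower limit is thus at least $-(\Lambda+\theta)/(1-\theta)^2$. Letting $\theta\to0$ in both bounds completes the proof.
\end{proof}

\subsection{Localization}

\begin{thm}\label{thm:loc}
Under assumptions {\rm(A)} and {\rm(B)} there is $E_0>0$ such that the following holds for $I=(-E_0,E_0)$.
\begin{itemize}
\item[(i)] Almost surely the spectrum of $H$ in $I$ is pure point, and the corresponding eigenfunctions decay exponentially.
\item[(ii)] There are $c,C>0$ such that for all $x,y\in\Z^2$
\[
\EE\,\sup_f\|\chi_xf(H)\chi_y\|\le C\exp\bigl(-c|x-y|^{2/9}\bigr).
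\]
The supremum is over all Borel functions $f$ with $|f|\le\one_I$. In particular it includes $f(\lambda)=e^{-it\lambda}\one_I(\lambda)$ for all $t\in\R$.
\end{itemize}
\end{thm}

We follow the multiscale scheme of von Dreifus and Klein~\cite{vdk}, with a growing number of singular boxes as in~\cite{gk}. The inputs particular to our operator are Lemmas~\ref{lem:wegner} and~\ref{lem:initial}. We give the induction in full, since it is short for an operator of first order.

For $x\in\Z^2$ and an integer $s\ge4$, let $H_{x,s}$ be the Dirac operator on the torus obtained from the square $\{|y-x|\le s+\frac12\}$. Its mass is formed by repeating the variables $\omega_j$, $|j-x|\le s$, periodically. This mass equals $m_\omega$ on $\{|y-x|<s\}$. By Lemma~\ref{lem:trace}, $H_{x,s}$ has at most $Cs^2$ eigenvalues in $[-2,2]$.

\begin{lemma}\label{lem:wegner}
For $|\lambda|\le3/2$ and $0<\eta\le1/2$,
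\[
\PP\bigl(\dist(\lambda,\spec H_{x,s})\le\eta\bigr)\le Cs^4\eta^{1/2}.
\]
\end{lemma}

\begin{proof}
We shift all the variables at once, as in~\cite{st}, but apply the shift to the square of the operator. Let $\mu_n(\omega)$ be the $n$th eigenvalue of $H_{x,s}^2$, and let $\omega+t$ denote the configuration $(\omega_j+t)$. By (A) this shift adds $t$ to the mass. So \eqref{eq:shift} and the min-max principle give
\[
\mu_n(\omega+t)\ge\mu_n(\omega)+t^2\qquad(t\ge0).
\]
The event in question implies that $\mu_n\in[a,b]$ for some $n\le Cs^2$, where $[a,b]$ is a fixed interval of length at most $6\eta$. Take $t=\sqrt{7\eta}$. If $\mu_n(\omega+t)\le b$ then $\mu_n(\omega)<a$. Hence
\[
\PP(\mu_n(\omega)\in[a,b])\le\PP(\mu_n(\omega)\le b)-\PP(\mu_n(\omega+t)\le b).
\]
The right-hand side is at most the total variation distance between the laws of the two configurations. This is at most $(2s+1)^2\|\varrho(\cdot-t)-\varrho\|_{L^1}\le Cs^2t$. Summing over $n$ proves the lemma.
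\end{proof}

Let $x\in\Z^2$ and let $L\ge5$ be an integer. By a \emph{solution} in the box $(x,L)$ we mean an $H^1$ function $\varphi$ on $\{|y-x|<L+1\}$ with $H\varphi=E\varphi$ there. For such a function put
\[
F(s)=\max\{\|\chi_y\varphi\|:\ y\in\Z^2,\ |y-x|\le s\}.
\]
The box is \emph{$(\gamma,E)$-regular} if every solution satisfies $F(0)\le e^{-\gamma L}F(L)$, and \emph{singular} otherwise. This depends only on the $\omega_j$ with $|j-x|\le L+2$. So boxes whose centres are at least $3L$ apart depend on disjoint sets of variables. Probabilities of events defined through singular boxes are understood as outer probabilities, and such events are replaced by measurable hulls depending on the same variables.

\begin{lemma}\label{lem:initial}
There is $c_0>0$ such that, for all large $L$ and $g=c_0L^{-1/5}$, the following holds with probability at least $1-\exp(-L^{1/3})$: the box $(x,L)$ is $(g/8,E)$-regular for every $|E|\le g/4$.
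\end{lemma}

\begin{proof}
Choose $a>0$ with $\PP(\omega_0<a)\le1/10$, and use a grid of side $r=L^{1/5}\ge2/a$. Let $Q$ be a grid square, and let $J$ be the set of sites with $\dist(j,Q)\le1$ and $\omega_j<a$. As in the proof of Theorem~\ref{thm:dos},
\[
|Q\cap\{m_\omega<a/2\}|\le2\,\#J .
\]
By Hoeffding's inequality, $\#J\le r^2/4$ with probability at least $1-e^{-cr^2}$, and then $Q$ is $\frac12$-dense. So all squares meeting the box are $\frac12$-dense, except on an event of probability at most $CL^2\exp(-cL^{2/5})\le\exp(-L^{1/3})$. In that case Lemma~\ref{lem:dense} gives $\|H\psi\|\ge g\|\psi\|$ for all $\psi$ supported in the box, with $c_0=1/C_{1/2}$.

Let $\varphi$ be a solution with $|E|\le g/4$. Put $Z=\{|y-x|\le L\}$ and $w(y)=(e^{g(L-|y-x|)/4}-1)_+$. Then $|\nabla w|\le\frac g4(w+\one_Z)$, so
\[
g\|w\varphi\|\le\|H(w\varphi)\|\le\tfrac g2\|w\varphi\|+\tfrac g4\|\one_Z\varphi\| .
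\]
Thus $\|w\varphi\|\le(L+\frac12)F(L)$. On the central cell $w\ge e^{g(L-1/2)/4}-1$. Since $gL=c_0L^{4/5}$, we get $F(0)\le e^{-gL/8}F(L)$ for large $L$.
\end{proof}

Fix a large integer $L_0$, and put
\[
g=c_0L_0^{-1/5},\qquad E_0=g/4,\qquad\gamma=g/16,\qquad L_{k+1}=\lceil L_k^{3/2}\rceil .
\]

\begin{lemma}\label{lem:msa}
If $L_0$ is large enough, then for all $k\ge0$ and all $x,x'\in\Z^2$ with $|x-x'|\ge3L_k$,
\[
\PP\bigl(\text{for some $E\in I$ both $(x,L_k)$ and $(x',L_k)$ are $(\gamma,E)$-singular}\bigr)\le\exp(-L_k^{1/3}).
\]
\end{lemma}

\begin{proof}
We prove the estimate with $\gamma$ replaced by $\gamma_k$, where $\gamma_0=2\gamma$ and $\gamma_{k+1}=\gamma_k-C_1L_k^{-1/4}$ for an absolute constant $C_1$. Since $\sum_kL_k^{-1/4}\le2L_0^{-1/4}$ and $\gamma=c_0L_0^{-1/5}/16$, we have $\gamma\le\gamma_k\le1$ for all $k$ when $L_0$ is large. The case $k=0$ follows from Lemma~\ref{lem:initial}.

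Assume the estimate for $\ell=L_k$, and write
\[
L=L_{k+1},\qquad n=\lceil\ell^{1/4}\rceil,\qquad q=\Bigl\lfloor\frac{L-\ell}{\ell+1}\Bigr\rfloor,\qquad\rho_i=i(\ell+1).
\]
For $1\le i\le q$, the $i$th shell around $x$ is $\{y\in\Z^2:|y-x|=\rho_i\}$. We call it bad at $E$ if it contains the centre of a $(\gamma_k,E)$-singular box $(y,\ell)$. We call $x$ resonant at $E$ if $\dist(E,\spec H_{x,\rho_i+1})<e^{-\sqrt L}$ for some $i\le q$.

\emph{The deterministic step.} Suppose that $x$ is not resonant at $E$ and that fewer than $6n$ shells are bad. Let $\varphi$ be a solution in $(x,L)$. Let $\zeta$ equal $1$ for $|y-x|\le\rho_i-\frac12$, vanish for $|y-x|\ge\rho_i+\frac12$, and be linear in $|y-x|$ in between. Then
\[
(H_{x,\rho_i+1}-E)(\zeta\varphi)=-i(\sigma\cdot\nabla\zeta)\varphi ,
\]
and the right-hand side is supported in the $8\rho_i$ cells of the $i$th shell. If this shell is not bad, it follows that
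\[
F(\rho_i-1)\le\sqrt{8L}\,e^{\sqrt L}e^{-\gamma_k\ell}F(\rho_i+\ell)\le e^{2\sqrt L-\gamma_k\ell}F(\rho_{i+1}-1).
\]
The last factor is less than one, because $\gamma_k\ell\ge c_0\ell^{4/5}/16$ while $\sqrt L\le2\ell^{3/4}$. At a bad shell we use only that $F$ is non-decreasing. Hence
\[
F(0)\le\exp\bigl(-(q-6n)(\gamma_k\ell-2\sqrt L)\bigr)F(L).
\]
Now $(q-6n)\ell\ge L(1-C\ell^{-1/4})$ and $2q\sqrt L\le CL\ell^{-1/4}$. So $(x,L)$ is $(\gamma_{k+1},E)$-regular, with a suitable absolute constant $C_1$.

\emph{Many bad shells.} Suppose that at some $E\in I$ at least $6n$ shells around $x$ are bad. Taking every third of them, we find $2n$ singular boxes whose centres are pairwise at least $3\ell$ apart. Group them into $n$ pairs. By independence and the induction hypothesis, this event has probability at most
\[
(2L+1)^{4n}\exp(-n\ell^{1/3})\le\exp(-\tfrac12\ell^{7/12})\le\tfrac14\exp(-L^{1/3}).
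\]
The same bound holds for $x'$.

\emph{Two resonances.} Suppose that $x$ and $x'$ are both resonant at some $E\in I$. Then, for some $i,i'\le q$, an eigenvalue of $H_{x',\rho_{i'}+1}$ in $[-3/2,3/2]$ lies within $2e^{-\sqrt L}$ of $\spec H_{x,\rho_i+1}$. These two operators are independent. We condition on the first of them and apply Lemma~\ref{lem:wegner}. The probability is at most
\[
Cq^2L^2L^4e^{-\sqrt L/2}\le\tfrac14\exp(-L^{1/3}).
\]

Outside these three events, for each $E\in I$ the deterministic step applies to $x$ or to $x'$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
We begin with (ii). We may assume that $3L_k\le|x-y|<3L_{k+1}$ for some $k$. Let $\mathcal S$ be the event of Lemma~\ref{lem:msa} for $x$ and $y$. Take $s$ so large that both boxes lie in the region where the mass of $H_{0,s}$ equals $m_\omega$. Let $\varphi_n$ be orthonormal eigenfunctions of $H_{0,s}$ spanning its spectral subspace for $I$. For $|f|\le\one_I$,
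\[
\|\chi_xf(H_{0,s})\chi_y\|\le\sum_n\|\chi_x\varphi_n\|\,\|\chi_y\varphi_n\| .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:trace}, the sum is at most $C$. Off $\mathcal S$, for each $n$ one of the two boxes is regular at the corresponding eigenvalue. In that factor we may replace the central cell by the union of the cells within distance $L_k$ and gain $e^{-\gamma L_k}$. The same two inequalities then give
\begin{equation}\label{eq:corr}
\|\chi_xf(H_{0,s})\chi_y\|\le CL_ke^{-\gamma L_k}+C\one_{\mathcal S}.
\end{equation}

Extend $H_{0,s}$ by zero outside its square. Every element of the core $C_0^\infty$ satisfies $H_{0,s}\psi=H\psi$ for large $s$, so $H_{0,s}\to H$ in the strong resolvent sense. Hence \eqref{eq:corr} holds for $H$ when $f$ is continuous. Since $I$ is open, Lusin's theorem for the spectral measures extends it to all Borel $f$ with $|f|\le\one_I$. We take expectations and use Lemma~\ref{lem:msa} and $L_k\ge c|x-y|^{2/3}$. This proves (ii).

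By (ii), almost surely $\sum_x\sup_t\|\chi_xe^{-itH}\one_I(H)\chi_y\|<\infty$ for every $y$. So each vector $\one_I(H)\chi_y\psi$ stays in a bounded region for all times, up to an arbitrarily small error. The operators $\chi_x(H+i)^{-1}$ are compact, so by the RAGE theorem these vectors lie in the pure point subspace. They span a dense subspace of the range of $\one_I(H)$. Thus the spectrum in $I$ is pure point.

It remains to prove exponential decay. By Lemma~\ref{lem:msa} and the Borel--Cantelli lemma, the following holds almost surely for every $x_0\in\Z^2$ and all large $k$. If $(x_0,L_k)$ is singular at some $E\in I$, then $(y,L_k)$ is regular at $E$ whenever $3L_k\le|y-x_0|\le9L_{k+1}$.

Let $\varphi$ be a normalized eigenfunction with eigenvalue $E\in I$, and choose $x_0$ with $\chi_{x_0}\varphi\ne0$. For large $k$ the box $(x_0,L_k)$ is singular, since otherwise $\|\chi_{x_0}\varphi\|\le e^{-\gamma L_k}$. If $6L_k\le|y-x_0|<6L_{k+1}$, we can apply regularity $\lfloor|y-x_0|/(2L_k)\rfloor$ times, starting at $y$, without leaving the annulus above. This gives $\|\chi_y\varphi\|\le e^{-\gamma|y-x_0|/3}$ for all distant $y$.
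\end{proof}

\subsection{Discussion}

Although the Dirac point lies inside the spectrum, it behaves like a spectral edge. A state of energy $E$ needs a nearly massless region of diameter about $1/E$, whereas the corresponding length for a Schr\"odinger operator is $E^{-1/2}$. This accounts for the power $E^{-2}$ in Theorem~\ref{thm:dos}. The logarithm is the cost of making a single variable $\omega_j$ of size $O(E)$.

The constant $\Lambda$ depends neither on $u$ nor on $\varrho$, but we have not computed it. Ammari and Qiu~\cite{aq} proved that, among simply connected domains of given area, the disc minimizes the first positive Dirac eigenvalue with infinite mass boundary conditions. This suggests that the upper bound $\pi k_0^2$ in Proposition~\ref{prop:Lambda} is the true value. Their theorem does not decide the matter, because the definition of $\Lambda$ allows holes and an arbitrary non-negative mass inside the support.

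The results of Section~\ref{sec:det} need no regularity of the mass. In the proof of localization, however, Lemma~\ref{lem:wegner} relies on the identity $\sum_ju(\cdot-j)=1$ and on the density $\varrho$. We make no claim about Bernoulli variables, or about masses that change sign.

\end{document}
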